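\documentclass[12pt,journal,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ent}{\mathsf{h}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\xb}{\mathbf{x}}

\begin{document}
\title{On the high-SNR capacity of Gaussian interference channels with ISI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Interference alignment gives the $K$-user Gaussian interference channel $K/2$ degrees of freedom, which determines the sum capacity only up to $o(\log SNR)$. Approximations within a bounded gap are known for two users and for special networks. In this paper we study fully connected time-invariant channels with inter-symbol interference (ISI). The main result holds for almost all channels with two or more taps. For three users we determine the capacity region within a gap that does not grow with SNR. For $K\geq4$ we show that the sum capacity falls short of $\frac K2\log SNR$ by a term of exact order $(\log SNR)^{1-1/(K^2-3K+1)}$. Both results rest on a structural observation of Dusad and Diggavi, that a polynomial frequency response can be weak on only a few tones, which we apply to the codewords rather than to the channel.
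\end{abstract}

\section{Introduction}

The capacity region of the two-user Gaussian interference channel is known within one bit \cite{ETW}. With more users the picture is much coarser. Interference alignment achieves $K/2$ degrees of freedom for varying channels \cite{CJ} and for almost all constant channels \cite{MGMK,MA}, although not for rational gains \cite{EO} (see also \cite{WSV}). Applied tone by tone, these results give the sum capacity $\frac K2\log SNR+o(\log SNR)$ for almost every ISI channel. They do not say how large the last term is, and whether alignment helps outside the regime of extremely high SNR was raised as an open question in \cite{OEN}.

Bounded gaps have been obtained for many-to-one channels \cite{BPT}, for ergodic fading \cite{NGJV} and, outside an outage set, for the two-user X channel \cite{NM} and the symmetric $K$-user channel \cite{OEN}. Propagation delays were used for alignment in \cite{GTY}, with a bandwidth that grows with $K$. The converse bounds of \cite{LO} limit alignment with finite diversity, but only for linear schemes. We know of no earlier bounded-gap result, and no converse excluding one, for a generic time-invariant ISI channel with three or more users.

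Our starting point comes from a different problem. To show that the diversity of a single-user fading ISI channel is successively refinable, Dusad and Diggavi \cite{DD} inverted a Vandermonde matrix and concluded that all but $\nu$ tones of a channel with $\nu+1$ taps are as strong as its largest tap. Alignment schemes transmit polynomials in the channel gains. Over an ISI channel such a signal is itself a frequency response, whose degree grows with SNR. If the dependence on the degree is tracked, the same observation turns a bound at a single frequency into a bound on nearly the whole band. This leads to the following result, where $C_\Sigma$ is the sum capacity.

\begin{theorem}
\label{thm:main}
Consider the $K$-user Gaussian interference channel with $\nu+1\geq2$ taps per link, and let $N=K^2-3K+1$. For almost all taps there are constants $c,C>0$ such that the following hold for all sufficiently large $SNR$.

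(a) If $K=3$, the capacity region is within $C$ bits per user of
\begin{equation}
\label{eq:region}
\{(R_1,R_2,R_3)\geq0:\ R_j+R_k\leq\log SNR\ \text{ for all } j\neq k\}.
\end{equation}
In particular $C_\Sigma=\frac32\log SNR+O(1)$.

(b) If $K\geq4$, then
\begin{equation}
c\,(\log SNR)^{1-1/N}\leq\frac K2\log SNR-C_\Sigma\leq C\,(\log SNR)^{1-1/N}.
\end{equation}
\end{theorem}

Thus a single echo lets each of three users have half of its interference-free rate, up to a constant. With four or more users no code of any block length can do this, however many taps there are. The constants depend on the taps, but the exponent does not depend on $\nu$.

Section \ref{sec:problem} describes the model, and Section \ref{sec:struct} develops the structural observation. Section \ref{sec:three} gives a general coding scheme and treats three users. Section \ref{sec:four} treats four or more users. Section \ref{sec:disc} is a short discussion, and the longer proofs of lemmas are in the appendices.

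\section{Problem Statement}
\label{sec:problem}

Receiver $j$ wants the message of transmitter $j$ and observes
\begin{equation}
y_j[m]=\sum_{k=1}^K\sum_{i=0}^{\nu}h_{jk,i}\,x_k[m-i]+w_j[m],
\end{equation}
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and each input has average power at most $SNR$. The complex taps are fixed and known to all nodes. ``Almost all'' refers to Lebesgue measure, so we may think of the taps as independent Gaussians drawn once. Write $h_{jk}(z)=\sum_ih_{jk,i}z^i$. Almost surely no $h_{jk}$ vanishes on the unit circle (Lemma \ref{lem:generic}).

Logarithms are to base 2 and $n=\log SNR$. The letters $c,C$ and the symbol $O(\cdot)$ stand for constants that may depend on $K$, $\nu$ and the taps, but not on $n$ or on the block length. For an arc $E$ of the unit circle, $|E|$ is its length, $\|F\|_E$ is the maximum of $|F|$ on it and $\langle f\rangle_E$ is the mean of $f$ over it. We omit $E$ when it is the whole circle.

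Let $z_1,\ldots,z_L$ be the $L$-th roots of unity, which we call tones. The $L$-tone channel has the diagonal link matrices $\mathrm{diag}_l(h_{jk}(z_l))$. After padding with $\nu$ zeros, a code of length $L-\nu$ is a code for one use of this channel. Conversely, a cyclic prefix provides one use of it in $L+\nu$ time instants and at most doubles the energy. We always let $L\to\infty$ with $n$ fixed.

The $K(K-1)$ cross links form a connected bipartite graph on $2K$ nodes. Fix a spanning tree, and rescale inputs and outputs on each tone so that its $2K-1$ links have gain 1. Denote the gains of the other $N$ cross links by $t_1(z),\ldots,t_N(z)$ and the direct gains by $g_1(z),\ldots,g_K(z)$. Each is the response of its own link times a product of tree responses with exponents $0,\pm1$. The normalized channel is
\begin{equation}
\label{eq:norm}
Y_j=\sum_kH_{jk}X_k+Z_j\in\mathbb{C}^L,\qquad H_{jj}=G_j,\quad H_{jk}\in\{I,T_1,\ldots,T_N\}\ \ (j\neq k),
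\end{equation}
where $T_i=\mathrm{diag}_l(t_i(z_l))$, $G_j=\mathrm{diag}_l(g_j(z_l))$ and $Z_j\sim\mathcal{CN}(0,I)$. The scalings are bounded above and below on the circle, so each channel can simulate the other at a constant factor in power. Theorem \ref{thm:main} is unaffected by such factors. We therefore work with (\ref{eq:norm}) and take $n$ to be an integer.

The \emph{size} of a nonzero integer polynomial is its total degree plus the logarithm of the sum of the absolute values of its coefficients. For $K\geq4$ we need the following theorem of Amoroso, which was conjectured by Chudnovsky.

\begin{theorem}[\cite{Am}]
\label{thm:amoroso}
Let $d\geq1$. For almost every $\xb\in\mathbb{C}^d$ there is a constant $C$ such that, for all $s\geq1$, every nonzero integer polynomial $P$ in $d$ variables of size at most $s$ satisfies $|P(\xb)|\geq2^{-Cs^{d+1}}$.
\end{theorem}

\section{Structural Observation}
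\label{sec:struct}

Let $\Pi$ be the product of the tree responses. Let $\cR_m$ be the space of functions $F$ for which $\Pi^mF$ is a polynomial of degree at most $4K\nu m$. Every polynomial of total degree at most $m$ in the gains $t_i,g_j$ belongs to $\cR_m$.

A polynomial of degree $m$ is determined by $m+1$ samples, so it cannot be small at $m+1$ well separated points without being small everywhere. This is the observation of \cite{DD}, where the degree is fixed. We need it with explicit constants and on arbitrarily short arcs. In that form it is an inequality of the classical Remez type \cite{Re}.

\begin{lemma}
\label{lem:struct}
There is a constant $C$ such that for every $m\geq1$, nonzero $F\in\cR_m$, closed arc $I$ and $\epsilon\in(0,1]$:

(a) $|F|\geq(\epsilon/C)^{Cm}\|F\|_I$ on $I$, outside a set of measure at most $\epsilon|I|$;

(b) $\langle-\log|F|\rangle_I\leq-\log\|F\|_I+Cm$.
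\end{lemma}

\begin{IEEEproof}
Let $f$ be a nonzero polynomial of degree at most $m$, and let $S\subset I$ be the set where $|f|\leq(\epsilon/18)^m\|f\|_I$. Suppose $|S|\geq\epsilon|I|$. Choose $w_0,\ldots,w_m\in S$ which cut $S$ cyclically into parts of equal measure. Then
\[
|w_i-w_j|\geq\frac{2|S|}{\pi(m+1)}\min(|i-j|,\,m+1-|i-j|).
\]
Since $\lfloor m/2\rfloor!\,\lceil m/2\rceil!\geq m!/2^m$ and $m!\geq((m+1)/e)^m$, we get $\prod_{j\neq i}|w_i-w_j|\geq(|S|/\pi e)^m$. Inverting the Vandermonde system by Lagrange's formula gives
\[
\|f\|_I\leq(m+1)\Big(\frac{\pi e|I|}{|S|}\Big)^m\max_i|f(w_i)|\leq\Big(\frac{2\pi e}{18}\Big)^m\|f\|_I,
\]
which is impossible. Hence $|S|<\epsilon|I|$. Applying this to $\Pi^mF$ proves (a), because $|\Pi|$ is bounded above and below on the circle. Integrating the tail bound (a) gives (b).
\end{IEEEproof}

In particular, $\|F\|\leq2^{O(m)}\|F\|_E$ for any fixed arc $E$.

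To use the lemma we need one frequency at which $F$ is known to be large. We find it off the circle, where a cross gain equals one. Put
\[
\tau=t_N-1,\qquad d=N-1.
\]
The gain $t_N$ is a ratio of two products, each of $\ell$ responses, taken alternately along a cycle of length $2\ell$. So $\tau=A/B$, where $B$ is the denominator and $A,B$ have degree at most $\kappa=\ell\nu$. The next lemma, proved in Appendix A, lists all that we assume about the taps.

\begin{lemma}
\label{lem:generic}
For almost all taps the following hold.

(a) The functions $h_{jk}$, $\tau$ and the derivative $t_N'$ have no zeros on the unit circle. The polynomial $A$ has $\kappa$ distinct zeros $\zeta_1,\ldots,\zeta_\kappa$, and $\Pi(\zeta_i)\neq0$.

(b) If $K\geq4$, each point $\xb_i=(t_1(\zeta_i),\ldots,t_d(\zeta_i))$ satisfies the conclusion of Theorem \ref{thm:amoroso}. The first coordinates $\chi_i$ of these points are non-real and have distinct moduli.

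(c) Let $\sigma\geq1$ be an integer. Let $P,P'$ be polynomials in $d$ variables, not both zero, of degree less than $\sigma$ in each variable, with Gaussian integer coefficients of modulus at most $2^\sigma$. Then for all $j$,
\[
|g_j(\zeta_1)P(\xb_1)+P'(\xb_1)|\geq2^{-C\sigma^N}.
\]
For $K=3$ we have $d=0$, and $P,P'$ are simply Gaussian integers.
\end{lemma}

\begin{lemma}
\label{lem:lowest}
If $F=\sum_{a=a_0}^m\tau^aF_a$ with $F_a\in\cR_m$, then $\|F\|\geq2^{-O(m)}\max_i|F_{a_0}(\zeta_i)|$.
\end{lemma}

\begin{IEEEproof}
Write $F=\tau^{a_0}\tilde F$, so that $\tilde F\in\cR_{2m}$ and $\tilde F(\zeta_i)=F_{a_0}(\zeta_i)$. As $|\tau|$ is bounded below on the circle, $\|F\|\geq2^{-O(m)}\|\tilde F\|$. By the maximum principle, every polynomial satisfies
\begin{equation}
\label{eq:growth}
|f(z)|\leq\max(1,|z|)^{\deg f}\,\|f\|.
\end{equation}
Taking $f=\Pi^{2m}\tilde F$ gives $|\tilde F(\zeta_i)|\leq2^{O(m)}\|\tilde F\|$.
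\end{IEEEproof}

\section{ISI channels with three users}
\label{sec:three}

We first give a transmission scheme for any $K$, in which a constellation point is a function of frequency. We then construct the constellation for $K=3$.

\subsection{Constellation Constraints}

Let $E$ be an arc and let $\cX\subset\cR_m$ be a finite set of at least two functions, each with $\|F\|_E\leq1$. Put
\[
p=\frac{2\log|\cX|}{n}.
\]
For receiver $j$ and independent uniform $F_1,\ldots,F_4\in\cX$, define
\begin{equation}
\label{eq:D}
D=g_j(F_1-F_2)+(F_3-F_4),\qquad u=-\log|D|.
\end{equation}
Let $\mathcal{N}$ be the event $(F_1,F_3)\neq(F_2,F_4)$.

\begin{defn}
For $\alpha,\beta\geq0$, the constellation $\cX$ is $(\alpha,\beta)$-\emph{good} on $E$ if for every $j$:
\begin{enumerate}
\item the interference at receiver $j$, formed from one element of $\cX$ for each $k\neq j$, takes at most $2^\alpha|\cX|$ values;
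\item $\EE\big[2^{2p\langle u\rangle_E}\mathbf{1}_{\mathcal{N}}\big]\leq2^\beta$.
\end{enumerate}
\end{defn}

The first constraint asks for alignment. The second is an averaged product distance criterion.

\begin{lemma}
\label{lem:scheme}
If $\cX$ is $(\alpha,\beta)$-good on $E$, then as $L\to\infty$ all users can simultaneously achieve
\[
\frac n2-2-\frac{\alpha+\beta+1}{p}
\]
bits per tone on the tones in $E$, with average power at most $(K+2)2^n$.
\end{lemma}

The scheme superposes many independent constellation points with random weights. Its analysis, given in Appendix B, uses the averaging in Kaufman's proof of the projection theorem \cite{Ka}.

\subsection{Bounded Gap}

Let $K=3$, so that $N=1$, and write $t=t_1$. Since $t'\neq0$ on the circle, we can split the circle into finitely many arcs $E$ with the following property. There are $w_0$, $\varrho>0$ and a function $\psi$, analytic with $\frac12\leq|\psi|\leq2$ on the disc $|w-w_0|\leq2\varrho$, such that
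\[
|t(z)-w_0|\leq\varrho\quad\text{and}\quad z=\psi(t(z))\qquad\text{for } z\in E.
\]
Fix one such arc and put $\theta=|E|/2\pi$. For an integer $s\geq1$ and a sufficiently large integer constant $b$, define
\[
\cX(R)=\big\{P(t):\ P\in2^{-bs}\mathbb{Z}[\mathrm{i}][w],\ \deg P\leq4s,\ \|P(t)\|_E\leq R\big\},\qquad\cX=\cX(1).
\]
Unlike in \cite{MGMK}, it is the waveform that is bounded and not the coefficients. The coefficients may be exponentially large and cancel on $E$. The next two lemmas, proved in Appendix B, show that this preserves alignment and spreads the values of the waveform evenly.

\begin{lemma}
\label{lem:count}
The elements of $\cX$ have coefficients of modulus $2^{O(s)}$, so $\log|\cX|=O(s^2)$. For fixed $R$ we have $|\cX(R)|\leq2^{O(s)}|\cX|$. The first constraint holds with $\alpha=O(s)$.
\end{lemma}

\begin{lemma}
\label{lem:ball}
Let $\mathcal{Z}\subset E$ be contained in a rotated copy of the $s$-th roots of unity. Let $F$ be uniform on $\cX$. For any $y_z\in\mathbb{C}$ and $\epsilon_z\in[2^{-s},1]$,
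\[
\Pr\big(|F(z)-y_z|\leq\epsilon_z\text{ for all }z\in\mathcal{Z}\big)\leq2^{O(s)}\prod_{z\in\mathcal{Z}}\epsilon_z^2.
\]
\end{lemma}

\begin{theorem}
\label{thm:three}
For $K=3$ and almost all taps, the three users can simultaneously achieve the rate $n/2-O(1)$.
\end{theorem}

\begin{IEEEproof}
Take $s=\lfloor n/\Lambda\rfloor$, with a constant $\Lambda$ to be chosen. Define the truncation $\bar u=\min(\max(u,0),s)$.

We first bound a moment of $\bar u$. Let $\mathcal{Z}$ consist of all points of $E$ in a rotated copy of the $s$-th roots of unity, and let $k_z\in\{0,\ldots,s\}$. Condition on $F_1,F_2,F_4$ and apply Lemma \ref{lem:ball} to $F_3$ at the points with $k_z\geq1$. This shows that the event $\{\lfloor\bar u(z)\rfloor=k_z\text{ for all }z\in\mathcal{Z}\}$ has probability at most $2^{O(s)}\prod_z4^{-k_z}$. Summing over the $k_z$ gives $\EE\,2^{\sum_z\bar u(z)}\leq2^{O(s)}$. The average of $\sum_z\bar u(z)$ over all rotations is $\theta s\langle\bar u\rangle_E$. By Jensen's inequality,
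\begin{equation}
\label{eq:trunc}
\EE\,2^{\theta s\langle\bar u\rangle_E}\leq2^{O(s)}.
\end{equation}

Next we remove the truncation. By Lemma \ref{lem:count},
\[
2^{bs}D=\sum_{a\leq4s}\tau^a(g_jP_a+P_a')
\]
with Gaussian integers $P_a,P_a'$ of modulus $2^{O(s)}$. On $\mathcal{N}$ they are not all zero. Lemmas \ref{lem:generic}(c), \ref{lem:lowest} and \ref{lem:struct} then give $\|D\|_E\geq2^{-\lambda s}$ for a constant $\lambda\geq1$. Hence $\{z\in E:u(z)>\lambda s\}$ is a proper subset of $E$, and it is a finite union of arcs. The closure $I$ of each such arc has $\|D\|_I=2^{-\lambda s}$. Applying Lemma \ref{lem:struct}(b) \emph{on $I$} gives $\langle u\rangle_I\leq(\lambda+C)s$, while $\bar u=s$ on $I$. On the rest of $E$ we have $u\leq\lambda\bar u$. Therefore
\begin{equation}
\label{eq:untrunc}
\langle u\rangle_E\leq(\lambda+C)\langle\bar u\rangle_E\qquad\text{on }\mathcal{N}.
\end{equation}

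No constant so far depends on $\Lambda$, and $p=O(s^2/n)=O(s/\Lambda)$. Fix $\Lambda$ so large that $2p(\lambda+C)\leq\theta s$. By (\ref{eq:trunc}) and (\ref{eq:untrunc}), the second constraint holds with $\beta=O(s)$.

Finally, Lemma \ref{lem:ball} with $y_z=0$, $\epsilon_z=2^{-s}$ and $|\mathcal{Z}|\geq\theta s-1$ gives $\log|\cX|\geq\theta s^2$ for large $s$. So $(\alpha+\beta+1)/p=O(n/s)=O(1)$. Applying Lemma \ref{lem:scheme} on each arc completes the proof.
\end{IEEEproof}

The vertices of (\ref{eq:region}) are the origin, the three single-user points and $(n/2,n/2,n/2)$. Time sharing therefore achieves the whole region within a constant. The matching outer bound $R_j+R_k\leq n+O(1)$ is standard, and is included in Lemma \ref{lem:fano} below. This proves Theorem \ref{thm:main}(a).

\section{ISI channels with four or more users}
\label{sec:four}

Now let $K\geq4$, so that $N\geq5$.

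\subsection{Achievability}

Here a monomial constellation as in \cite{CJ,MGMK} is sufficient.

\begin{theorem}
\label{thm:ach}
For almost all taps, all users can simultaneously achieve $n/2-O(n^{1-1/N})$.
\end{theorem}

\begin{IEEEproof}
Let $E$ be the whole circle and $s=\lfloor(n/\Lambda)^{1/N}\rfloor$. Let $\cX$ consist of the functions
\[
2^{-bs}\sum_{a<s}\tau^aP_a(t_1,\ldots,t_d),
\]
where each $P_a$ has degree less than $s$ in each variable and coefficients in $\{0,\ldots,2^s-1\}$. The constant $b$ is chosen to make all norms at most one. By Lemmas \ref{lem:generic}(c) and \ref{lem:lowest} these functions are distinct. So $\log|\cX|=s^{N+1}$ and $p=2s^{N+1}/n\leq2s/\Lambda$.

Since $t_N=\tau+1$, the interference is $2^{-bs}$ times a polynomial in $\tau,t_1,\ldots,t_d$ with exponents at most $s$ and integer coefficients in $[0,2K2^s)$. Thus we may take
\[
\alpha=(s+1)^N(s+\log2K)-s^{N+1}=O(s^N).
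\]

Let $1\leq\sigma\leq s$. In $F_1$ and $F_3$, leave free the $\sigma$ lowest bits of the coefficients of all monomials whose exponents in $t_1,\ldots,t_d$ are below $\sigma$. Condition on everything else in (\ref{eq:D}). There are $2s\sigma^N$ free bits. By Lemmas \ref{lem:generic}(c) and \ref{lem:lowest}, the resulting values of $D$ differ in norm by more than $2\cdot2^{-v_\sigma}$, where $v_\sigma=C_1(\sigma^N+s)$ and $C_1$ does not depend on $\Lambda$. Hence
\[
\Pr\big(\|D\|\leq2^{-v_\sigma}\big)\leq4^{-s\sigma^N}.
\]
For the same reason $\|D\|>2^{-v_s}$ on $\mathcal{N}$. By Lemma \ref{lem:struct}(b), $\langle u\rangle\leq-\log\|D\|+O(s)$. Splitting the range of $-\log\|D\|$ at $v_1,\ldots,v_{s-1}$, we obtain
\[
\EE\big[2^{2p\langle u\rangle}\mathbf{1}_{\mathcal{N}}\big]\leq2^{O(ps)}\sum_{\sigma=0}^{s-1}4^{-s\sigma^N+pC_1(\sigma+1)^N}.
\]
Fix $\Lambda$ so that $2^NC_1p\leq s$. As $(\sigma+1)^N\leq2^N\sigma^N+1$, we may take $\beta=O(s^2)$. Now $p\geq cs$, so the loss in Lemma \ref{lem:scheme} is $O(s^{N-1})$.
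\end{IEEEproof}

\subsection{Converse}

As in \cite{EO,WSV}, we use sumset inequalities. Let $\ent$ denote differential entropy. For random vectors $X,Y$ in $\mathbb{C}^L$, with independent copies $X',Y'$, define
\[
\rho(X,Y)=\ent(X'+Y')-\ent(X)\geq0.
\]
We have $\rho(MX,MY)=\rho(X,Y)$ for invertible $M$. We also have the triangle inequality $\rho(X,Y)\leq\rho(X,S)+\rho(S,Y)$, recalled in Appendix C.

The argument has three parts. A good code is almost invariant under the cross gains. It is then almost invariant under integer polynomials in them. Finally, on most tones the direct gain is close to a ratio of two such polynomials. The lemmas are proved in Appendix C.

\begin{lemma}
\label{lem:fano}
Let $K\geq3$, let $(R_1,\ldots,R_K)$ be achievable, and put $\Delta=\max(1,Kn/2-\sum_kR_k)$. Then $R_j+R_k\leq n+O(1)$ for $j\neq k$. Moreover, let $X_1$ be the codeword of user 1 in a sufficiently long code, and let $W=X_1+Z$ with independent $Z\sim\mathcal{CN}(0,I)$. Then
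\[
\rho(W,W)\leq CL\Delta,\qquad\rho(W,T_iW)\leq CL\Delta,\qquad\rho(W,G_1W)\geq Ln/2-CL\Delta.
\]
\end{lemma}

\begin{lemma}
\label{lem:dilate}
Let $W=X+Z$, where $\EE\|X\|^2\leq L2^n$ and $Z\sim\mathcal{CN}(0,I)$ is independent of $X$.

(a) Suppose $\rho(W,W)\leq\delta$ and $\rho(W,T_iW)\leq\delta$ for all $i$. For every integer $s\geq1$ and every integer polynomial $P$ of size at most $s$,
\[
\rho\big(W,P(T_1,\ldots,T_N)W\big)\leq25(N+3)s\delta.
\]

(b) For diagonal matrices $M,M'$,
\[
\rho(W,M'W)\leq\rho(W,MW)+\sum_l\log\big(1+2^n|M'_{ll}-M_{ll}|^2\big)+3L.
\]
\end{lemma}

The bound in (a) is linear in $s$, although $P$ may have about $s^N$ terms. Its proof combines Petridis's minimization \cite{Pe} with the fibring inequality of \cite{GGMT}. Raghavan \cite{Ra} used a closely related minimization to control iterated sums.

\begin{lemma}
\label{lem:interp}
Let $v$ be large and $|y_1|,\ldots,|y_\kappa|\leq1$. There is an integer polynomial $P$ in $d$ variables, of size $O(v^{1/N})$, with $|P(\xb_i)-y_i|\leq2^{-v}$ for all $i$.
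\end{lemma}

\begin{lemma}
\label{lem:relation}
Fix $\epsilon\in(0,\frac1{10})$. For large $n$ there are integer polynomials $P,Q$ in $t_1,\ldots,t_N$, of size $O(n^{1/N})$, which as functions of $z$ satisfy
\[
\|g_1Q-P\|\leq2^{-n},\qquad\|Q\|\geq2^{-3\epsilon n}.
\]
\end{lemma}

\begin{theorem}
\label{thm:conv}
For almost all taps and large $n$, $C_\Sigma\leq Kn/2-c\,n^{1-1/N}$.
\end{theorem}

\begin{IEEEproof}
Take $\epsilon=1/48$, and take $P,Q$ from Lemma \ref{lem:relation}, of size at most $s=O(n^{1/N})$. Call a tone weak if $|Q(z_l)|<2^{-4\epsilon n}$. Since $s=o(n)$, Lemma \ref{lem:struct}(a) shows that this inequality holds on at most a fraction $\epsilon$ of the circle. That set is a finite union of arcs, so at most $2\epsilon L$ tones are weak when $L$ is large.

Let $\Omega$ be diagonal, with entry 1 on the weak tones and $Q(z_l)$ on the others. Then $-\log|\det\Omega|^2\leq8\epsilon Ln$. The matrices $\Omega-Q(T)$ and $\Omega G_1-P(T)$ have entries of modulus $2^{O(s)}$ on the weak tones and at most $2^{-n}$ elsewhere. By Lemmas \ref{lem:fano} and \ref{lem:dilate}, both $\rho(W,\Omega W)$ and $\rho(W,\Omega G_1W)$ are at most $2\epsilon Ln+O(Ls\Delta)$. Therefore
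\begin{align*}
\rho(W,G_1W)&=\rho(\Omega W,\Omega G_1W)\leq\rho(\Omega W,W)+\rho(W,\Omega G_1W)\\
&=\rho(W,\Omega W)-\log|\det\Omega|^2+\rho(W,\Omega G_1W)\\
&\leq12\epsilon Ln+O(Ls\Delta)=Ln/4+O(Ls\Delta).
\end{align*}
The lower bound in Lemma \ref{lem:fano} now gives $\Delta\geq cn/s$.
\end{IEEEproof}

Theorems \ref{thm:ach} and \ref{thm:conv} together prove Theorem \ref{thm:main}(b).

\section{Discussion}
\label{sec:disc}

The exponent can be understood by counting. A constellation of size parameter $s$ holds about $s^{N+1}$ bits and loses a fraction $1/s$ of them to imperfect alignment. Its waveforms span only about $s$ dimensions in frequency, each resolved to $n$ bits. This forces $s^N\lesssim n$, and the loss is $n/s$. For three users $s$ can be of order $n$. The remaining danger is a loss of order $s$ from weak tones, and this is what (\ref{eq:trunc}) and (\ref{eq:untrunc}) remove. For $K\geq4$, coming within a fraction $\epsilon$ of $\frac K2\log SNR$ in the high SNR regime requires $\log SNR$ of order $\epsilon^{-N}$. This is $\epsilon^{-5}$ for four users and $\epsilon^{-11}$ for five.

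Several questions remain. Our gap for three users depends on the taps, so it is not a universal constant as in \cite{ETW}, and we do not treat links whose strengths grow at different rates. For $K\geq4$ we have found the order of the second term but not its coefficient. The proofs need $\nu\geq1$, since otherwise $\tau$ has no zeros. It would also be useful to replace the random weights by an explicit design with efficient decoding.

\appendices

\section{Proof of Lemma \ref{lem:generic}}

(a) Fix all taps except those of one link. For a given $z$ on the circle, the equation $h_{jk}(z)=0$ confines the taps of $h_{jk}$ to a complex hyperplane. Likewise each of $\tau(z)=0$ and $t_N'(z)=0$ confines the taps of the link defining $t_N$ to a complex affine hyperplane. For the derivative this uses $\nu\geq1$. A smooth family of such hyperplanes with one real parameter has measure zero.

The remaining claims follow if the coefficient of $z^\kappa$ in $A$, the discriminant of $A$ and its resultant with $\Pi$ are nonzero. These are polynomials in the taps. They are nonzero when the responses in the numerator of $t_N$ equal $z^\nu$ and all others equal 1, since then $A=z^\kappa-1$. So they are nonzero almost everywhere.

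(b) Condition on the tree links and on the link defining $t_N$. This fixes the $\zeta_i$. Since $\nu\geq1$, the values of any other response at two distinct points are a full-rank Vandermonde image of its taps. So the values of $t_1,\ldots,t_d,g_1,\ldots,g_K$ at any two of the $\zeta_i$ have a joint density, and (b) follows.

(c) Every nonzero $P$ of the stated form has $|P(\xb_1)|\geq2^{-C\sigma^N}$. This is trivial for $d=0$. Otherwise apply Theorem \ref{thm:amoroso} to $P\bar P$, where $\bar P$ has the conjugate coefficients, and use $|\bar P(\xb_1)|\leq2^{O(\sigma)}$. This also settles the case $P=0$, $P'\neq0$.

There are at most $2^{12\sigma^N}$ pairs with $P\neq0$. The discs of radius $2^{-7\sigma^N}$ about the points $-P'(\xb_1)/P(\xb_1)$ have total area at most $\pi4^{-\sigma^N}$, which is summable in $\sigma$. Given $\xb_1$, the Borel--Cantelli lemma shows that $g_j(\zeta_1)$ almost surely avoids these discs for all large $\sigma$. Almost surely it is also not one of the centers. Enlarging $C$ gives (c).\hfill$\blacksquare$

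\section{Proofs of Lemmas for three users}

\subsection{Proof of Lemma \ref{lem:scheme}}

Subtract from $\cX$ its mean. This changes neither constraint, and leaves $\EE|F(z)|^2\leq1$ on $E$. Suppose that $E$ contains $L_E$ tones, and put $r=\lceil L_E/p\rceil$. User $k$ draws independent uniform $F_{k,1},\ldots,F_{k,r}\in\cX$ and sends
\[
X_k[l]=\sqrt{2^n/r}\,\sum_{i=1}^r\omega_{il}F_{k,i}(z_l),\qquad z_l\in E.
\]
The weights $\omega_{il}$ are common to all users. The mean energy is at most $(2^n/r)\sum_{i,l}|\omega_{il}|^2$. Coding over repeated uses of (\ref{eq:norm}) achieves the rates $I(X_j;Y_j)$.

By the first constraint, the interference at receiver $j$ has entropy at most $r(\log|\cX|+\alpha)$. Let $k$ be joined to receiver $j$ by a tree link, and put $S=G_jX_j+X_k$. Since $\ent(Y_j)\geq\ent(S+Z_j)$,
\begin{equation}
\label{eq:mi}
I(X_j;Y_j)\geq\ent(S+Z_j)-\ent(Z_j)-r(\log|\cX|+\alpha).
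\end{equation}
Let $f$ be the density of $S+Z_j$, and let $S'$ be an independent copy of $S$. Jensen's inequality gives $\ent(S+Z_j)\geq-\log\int f^2$, and
\[
\int f^2=(2\pi)^{-L_E}\Gamma_j,\qquad\Gamma_j=\EE\,e^{-\|S-S'\|^2/2}.
\]
Hence $\ent(S+Z_j)-\ent(Z_j)\geq-\log\Gamma_j-L_E$.

Now draw the $\omega_{il}$ i.i.d.\ $\mathcal{CN}(0,1)$. Let $D_1,\ldots,D_r$ be independent copies of $D$. By the inequality of arithmetic and geometric means,
\begin{align*}
\EE_\omega\Gamma_j&=\EE\prod_l\Big(1+\frac{2^{n-1}}{r}\sum_i|D_i(z_l)|^2\Big)^{-1}\\
&\leq2^{-(n-1)L_E}\Big(\EE\prod_l\big(|D(z_l)|^2+2^{-n}\big)^{-1/r}\Big)^r.
\end{align*}
As $D$ takes finitely many values, the inner expectation tends to $\EE\,2^{-p\langle\log(|D|^2+2^{-n})\rangle_E}$ when $L\to\infty$. The complement of $\mathcal{N}$ contributes $|\cX|^{-2}2^{pn}=1$ to this limit, and $\mathcal{N}$ contributes at most $2^\beta$. So the limit is at most $2^{\beta+1}$.

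By Markov's inequality there are weights for which each $\Gamma_j$ and $\sum|\omega_{il}|^2$ are at most $K+2$ times their means. Substitute in (\ref{eq:mi}), divide by $L_E$, and use $(\log|\cX|)/p=n/2$.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:count}}

Let $\deg P\leq4s+1$ and $\|P(t)\|_E=O(1)$. By Lemma \ref{lem:struct}, $\|P(t)\|\leq2^{O(s)}$. By (\ref{eq:growth}), a bound of the same form holds on a fixed neighborhood of the circle. The image of that neighborhood under $t$ contains a disc. Cauchy's estimates then bound the coefficients of $P$ by $2^{O(s)}$, in powers of $w$ or of $w-1$.

In a normed space of real dimension $8s+2$, a ball of radius $R$ is covered by $(1+4R)^{8s+2}$ balls of radius $\frac12$. Each of these holds at most $|\cX|$ lattice points, because their differences lie in $\cX$. This bounds $|\cX(R)|$.

The interference is $F+F'$ or $F+tF'$ with $F,F'\in\cX$. It is a lattice polynomial of degree at most $4s+1$, whose norm on $E$ is at most a constant $R$. Its coefficient of $w^{4s+1}$ takes $2^{O(s)}$ values. Each value is shared by at most $|\cX(2R)|$ such polynomials, again by taking differences.\hfill$\blacksquare$

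\subsection{Proof of Lemma \ref{lem:ball}}

Let $f=\sum_{|i|<s}f_iz^i$ with $\|f\|\leq1$. On the disc of radius $2\varrho$ we have $|f\circ\psi|\leq2s2^s\leq4^s$. So the Taylor polynomial of $f\circ\psi$ of degree $3s+1$ has error at most $2^{-s-1}$ on the disc of radius $\varrho$. Round its coefficients, in powers of $w$, to $2^{-bs}\mathbb{Z}[\mathrm{i}]$. If $b$ is large enough, this adds an error of at most $2^{-s-1}$. Thus some element of $\cX(2)$ is within $2^{-s}$ of $f$ on $E$.

The Fej\'er kernel $\Phi(z)=|s^{-1}\sum_{i=0}^{s-1}z^i|^2$ equals 1 at $z=1$ and vanishes at the other $s$-th roots of unity. Its $s$ rotations by these roots sum to 1 on the circle. Hence, for values $|v_z|\leq1$, the function $f=\sum_{z\in\mathcal{Z}}v_z\Phi(\cdot/z)$ has $\|f\|\leq1$ and $f(z)=v_z$ on $\mathcal{Z}$. Let $F_v\in\cX(2)$ approximate it as above.

Let each $v_z$ range over the points of $5\epsilon_z\mathbb{Z}[\mathrm{i}]$ in the unit disc. There are at least $\epsilon_z^{-2}/60$ of them. Let $\mathcal{S}\subset\cX$ be the event in the lemma. Every element of $\mathcal{S}+F_v$ is within $2\epsilon_z$ of $y_z+v_z$ at each $z\in\mathcal{Z}$. So these translates are disjoint, and they lie in $\cX(3)$. Therefore
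\[
|\mathcal{S}|\prod_{z}\frac{\epsilon_z^{-2}}{60}\leq|\cX(3)|\leq2^{O(s)}|\cX|.
\]
Since $|\mathcal{Z}|\leq s$, the lemma follows.\hfill$\blacksquare$

\section{Proofs of Lemmas for the converse}

We use two inequalities from the entropic sumset calculus (see \cite{KM}). For independent $X,Y,S$, data processing gives $I(X;X+Y+S)\leq I(X;X+S)$, that is,
\begin{equation}
\label{eq:sub}
\ent(X+Y+S)-\ent(Y+S)\leq\ent(X+S)-\ent(S).
\end{equation}
Adding an independent vector never reduces entropy, so (\ref{eq:sub}) implies the triangle inequality for $\rho$. It also gives $\rho(S,X+Y)\leq\rho(S,X)+\rho(S,Y)$.

Next let $Y,V$ be possibly dependent, and let $S$ be independent of both. Then
\begin{equation}
\label{eq:dep}
\ent(Y+V)\leq\ent(Y+S)+\ent(S-V)-\ent(S),
\end{equation}
because $\ent(Y+V)+\ent(S)\leq\ent(Y+V,S-V)=\ent(Y+S,S-V)$.

\subsection{Proof of Lemma \ref{lem:fano}}

Let $W_k=X_k+Z_k'$ with fresh unit Gaussian noises, so that $W=W_1$. Let $J_j=\sum_{k\neq j}H_{jk}W_k$. By (\ref{eq:sub}), replacing an independent Gaussian summand by another changes the entropy by $O(L)$, provided both covariances lie between constant multiples of $I$. Fano's inequality therefore gives
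\begin{align*}
LR_k&\leq\ent(G_kX_k+Z_k)+O(L)=\ent(W_k)+O(L),\\
LR_j&\leq\ent(Y_j)-\ent(Y_j|X_j)+O(L)\leq Ln-\ent(J_j)+O(L).
\end{align*}
For $j\neq k$ it follows that
\[
0\leq\ent(J_j)-\ent(H_{jk}W_k)\leq Le_{jk},\qquad e_{jk}=n+C_0-R_j-R_k,
\]
with a constant $C_0$. This proves the bound on pairs. The nonnegative numbers $e_{jk}$, $j<k$, sum to $(K-1)\big(K(n+C_0)/2-\sum_kR_k\big)$. So each is $O(\Delta)$, and
\[
2R_1=n+C_0-e_{12}-e_{13}+e_{23}\geq n-O(\Delta).
\]

For distinct $j,k,k'$ we now have $\rho(H_{jk}W_k,H_{jk'}W_{k'})\leq Le_{jk}=O(L\Delta)$. The triangle inequality along walks in the tree gives $\rho(W_k,W_{k'})=O(L\Delta)$ for all $k,k'$, including $k=k'$. If link $(j,k)$ has gain $t_i$, choose a tree link $(j,k')$. Then $\rho(W_{k'},T_iW_k)=O(L\Delta)$, and hence $\rho(W_1,T_iW_1)=O(L\Delta)$.

Finally choose a tree link $(1,k)$, and give receiver 1 all codewords other than $X_1,X_k$. Fano's inequality yields
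\[
LR_1-O(L)\leq\rho(W_k,G_1X_1)\leq\rho(W_k,G_1W_1)\leq O(L\Delta)+\rho(W_1,G_1W_1).
\]
Together with the bound on $R_1$, this is the last claim.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:dilate}}

(a) We work with pairs $\xi=(V,U)$, where $V$ has finite power, $U$ is side information, and $\ent(\xi):=\ent(V|U)$ is finite. A matrix acts on $V$ alone. For independent pairs $\xi=(V,U)$ and $\xi'=(V',U')$ define
\[
\xi+\xi'=\big(V+V',(U,U')\big),\qquad\xi|\xi'=\big(V,(U,U',V+V')\big).
\]
Consider the list $(I,I,-I,T_1,\ldots,T_N)$ of $q=N+3$ commuting matrices. Let $\cA\xi$ be the sum of these matrices applied to $q$ independent copies of $\xi$. The chain rule gives
\begin{align*}
\ent(\xi)+\ent(\xi')&=\ent(\xi+\xi')+\ent(\xi|\xi'),\\
\ent(\cA\xi)+\ent(\cA\xi')&\geq\ent(\cA(\xi+\xi'))+\ent(\cA(\xi|\xi')).
\end{align*}
The second line is an inequality because its last term conditions on all $q$ copies of $V+V'$, and not only on their weighted sum. Put $m=3s+2$, $\eta=1/m$ and $\Psi(\xi)=\ent(\cA\xi)-(1+\eta)\ent(\xi)$. Then
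\begin{equation}
\label{eq:fibre}
\Psi(\xi+\xi')+\Psi(\xi|\xi')\leq\Psi(\xi)+\Psi(\xi').
\end{equation}

\emph{Step 1: choice of side information.} On pairs of the form $(W,U)$ we have $\Psi\geq-\eta\ent(W)$. Choose $\xi=(W,U)$ within $\vartheta>0$ of the infimum over such pairs, and put $\gamma_j=\ent(\cA^j\xi)-\ent(\xi)\geq0$. By (\ref{eq:dep}), $\rho(W,-W)\leq2\delta$. Hence $\ent(\cA W)-\ent(W)\leq q\delta$ by (\ref{eq:sub}). Comparing $\xi$ with the pair that has no side information gives
\begin{equation}
\label{eq:cost}
\gamma_1+\eta I(W;U)\leq q\delta+\vartheta.
\end{equation}

\emph{Step 2: independent sums.} The pair $\xi|\xi'$ is a competitor in the infimum. So (\ref{eq:fibre}) gives $\Psi(\xi+\xi')\leq\Psi(\xi')+\vartheta$ for every $\xi'$. Let $M$ be a product of matrices in the list. Multiplying any pair by $M$ changes $\Psi$ by the constant $-\eta\log|\det M|^2$. Hence also $\Psi(M\xi+\xi')\leq\Psi(\xi')+\vartheta$.

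Now $\cA^j\xi$ is a sum of $q^j$ independent terms $M\xi$, one of which is $\xi$. Adding the others one at a time gives $\Psi(\cA^j\xi)\leq\Psi(\xi)+q^j\vartheta$. This says $\gamma_{j+1}\leq(1+\eta)\gamma_j+\gamma_1+q^j\vartheta$. Since $(1+\eta)^m<3$,
\begin{equation}
\label{eq:gm}
\gamma_m\leq2m(\gamma_1+q^m\vartheta).
\end{equation}

\emph{Step 3: dependent sums.} Write $P(T)=M_1+\cdots+M_k$ as a sum of $k\leq2^s$ signed monomials of degree at most $s$. Let $W'$ be an independent copy of $W$, and let $S_i$ be a sum of $k$ fresh copies of $-M_iW$. Each copy carries its own side information, and $\ent^*$ denotes entropy given all of it. Applying (\ref{eq:dep}) $k$ times, with $V=M_iW$ and $S=S_i$, gives
\[
\ent^*(W'+P(T)W)\leq\ent^*\Big(W'+\sum_iS_i\Big)+k(a_{k+1}-a_k),
\]
where $a_j$ is the entropy of a sum of $j$ copies of $\xi$. By (\ref{eq:sub}) the sequence $a_j$ is concave, so the last term is at most $a_{k+1}-a_1$.

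Every signed monomial of degree at most $s$ occurs in $\cA^m$ at least $2^{m-s-1}\geq k^2+1$ times. So both $W'+\sum_iS_i$ and a sum of $k+1$ copies of $W$ are sub-sums of $\cA^m\xi$. Thus $\ent^*(W'+P(T)W)\leq\ent(\xi)+2\gamma_m$. Removing the side information of $W$ and $W'$ costs at most $2I(W;U)$, and $\ent(\xi)=\ent(W)-I(W;U)$. Therefore
\[
\rho(W,P(T)W)\leq2\gamma_m+I(W;U).
\]
Use (\ref{eq:cost}) and (\ref{eq:gm}), and let $\vartheta\to0$. The bound becomes $5mq\delta\leq25qs\delta$.

(b) Apply (\ref{eq:dep}) with $Y=W'+MW$, $V=(M'-M)W$ and $S\sim\mathcal{CN}(0,I)$. As $Y$ contains an independent unit Gaussian summand, (\ref{eq:sub}) gives $\ent(Y+S)\leq\ent(Y)+L$. Put $p_l=\EE|W[l]|^2$. The Gaussian maximum entropy bound gives
\[
\ent(S-V)-\ent(S)\leq\sum_l\log\big(1+2^n|M'_{ll}-M_{ll}|^2\big)+\sum_l\log(1+2^{-n}p_l).
\]
The last sum is at most $2L$ by concavity.\hfill$\blacksquare$

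\subsection{Proof of Lemma \ref{lem:interp}}

\emph{One point.} Let $\xb$ be one of the $\xb_i$, with first coordinate $\chi$. There are $2^{\sigma^N}$ polynomials with exponents below $\sigma$ and coefficients in $\{0,\ldots,2^\sigma-1\}$. Their values at $\xb$ lie in a disc of radius $2^{O(\sigma)}$. For $\sigma\geq\sigma_0$, the pigeonhole principle and Theorem \ref{thm:amoroso} give a difference $P_\sigma$ of two of them, of size $O(\sigma)$, with
\[
\sigma^N/3\leq-\log|P_\sigma(\xb)|\leq C_2\sigma^N.
\]
Given $k\geq k_0:=C_2\sigma_0^N$, take the largest $\sigma$ with $C_2\sigma^N\leq k$, and subtract $-\log|P_\sigma(\xb)|$ from $k$. The remainder lies in $[0,(1-c)k]$. Repeat until it is below $k_0$. The sizes used are bounded by a geometric series. So the product $\Theta_k$ of the chosen polynomials has size $O(k^{1/N})$ and satisfies
\[
2^{-k}\leq|\Theta_k(\xb)|\leq2^{k_0-k}.
\]
For $0\leq k<k_0$ take $\Theta_k=1$.

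Since $\chi$ is not real, $\mathbb{Z}+\mathbb{Z}\chi$ is a lattice in $\mathbb{C}$. Start from a target $e_0$ with $|e_0|\leq1$. Let $a_k+b_k\chi$ be a lattice point nearest to $e_k/\Theta_k(\xb)$, and put $e_{k+1}=e_k-(a_k+b_k\chi)\Theta_k(\xb)$. Then $|e_{k+1}|=O(2^{-k})$, so the integers $a_k,b_k$ are bounded. Summing $v+O(1)$ terms approximates $e_0$ within $2^{-v}$ by a polynomial of size $O(v^{1/N})$.

\emph{Several points.} Let $i\neq j$. The real quadratic $(w-\chi_j)(w-\bar\chi_j)$ vanishes at $\chi_j$ but not at $\chi_i$. By Dirichlet's theorem it has arbitrarily large multiples whose coefficients are arbitrarily close to integers. This gives a fixed integer polynomial $\varphi$ with $|\varphi(\xb_j)|\leq1$ and $|\varphi(\xb_i)|\geq2$.

For any $a$, the first part gives a polynomial $\tilde\varphi$ with $|\varphi(\xb_j)^a-\tilde\varphi(\xb_j)|\leq2^{-2v}$. Its size is $O(v^{1/N})$, uniformly in $a$. So $|\tilde\varphi(\xb_i)|\leq2^{O(v^{1/N})}$, and some $a=O(v^{1/N})$ makes $|\varphi^a-\tilde\varphi|\geq1$ at $\xb_i$. Let $Q_i$ be the product over $j\neq i$ of the polynomials $\varphi^a-\tilde\varphi$. It has size $O(v^{1/N})$, and
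\[
|Q_i(\xb_i)|\geq1,\qquad|Q_i(\xb_j)|\leq2^{-2v+O(v^{1/N})}\quad(j\neq i).
\]
Let $P_i$ approximate $y_i/Q_i(\xb_i)$ at $\xb_i$ within $2^{-2v}$. Then $\sum_iP_iQ_i$ has size $O(v^{1/N})$. Its error at each point is at most $2^{-2v+O(v^{1/N})}\leq2^{-v}$.\hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:relation}}

The unit disc contains a square grid of $4^n$ points with spacing $2^{-n}$. Apply Lemma \ref{lem:interp} with $v=n+2$ to all $\kappa$-tuples of grid points. We obtain $4^{\kappa n}$ polynomials of size at most an integer $s=O(n^{1/N})$. Any two of them differ by at least $2^{-n-1}$ at some $\xb_i$.

Let $J=\mu s$, with an integer constant $\mu$. Let $\mathcal{F}$ be the set of sums $\sum_{a<J}\tau^aP_a(t_1,\ldots,t_d)$ with each $P_a$ in this family. By Lemma \ref{lem:lowest}, these $4^{\kappa Jn}$ functions are separated in norm by some $r=2^{-n-O(s)}$, and we may take $r\leq2^{-n}$. Their norms are at most $2^{O(s)}$.

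Multiplying an element of $\mathcal{F}$ or of $g_1\mathcal{F}$ by $B^J\Pi^{s+1}$ gives a polynomial of degree at most $\kappa J+4K\nu(s+1)$. If $\mu$ is large enough, all these functions therefore lie in one complex vector space of dimension
\[
m\leq(1+\epsilon)\kappa J.
\]
In this space, for $r'\leq R$, a ball of radius $R$ is covered by $(3R/r')^{2m}$ balls of radius $r'$, and it holds at most that many $r'$-separated points.

Cover the functions $g_1Q-P$, $(Q,P)\in\mathcal{F}^2$, by $4^{m(n+O(s))}$ balls of radius $r/3$. One ball receives at least $4^{2\kappa Jn-m(n+O(s))}$ pairs. These pairs have distinct $Q$, since distinct $P$ are at least $r$ apart. Suppose all their $Q$ were within $2^{-3\epsilon n}$ of one another. Then there would be at most $4^{m(n-3\epsilon n+O(s))}$ pairs, and so
\[
2n\leq(1+\epsilon)\big((2-3\epsilon)n+O(s)\big).
\]
This is false for large $n$. Hence two of the pairs have first entries at least $2^{-3\epsilon n}$ apart. Their difference satisfies both inequalities of the lemma, and has size $O(s)$ after expanding $\tau=t_N-1$.\hfill$\blacksquare$

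\end{document}
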